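\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\bB}{\mathbf{B}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bPi}{\mathbf{\Pi}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Uniform Asymptotics of the First-Passage Time for Erasure Channels with Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This article studies the number of transmission attempts needed to empty a buffer of $m$ data segments over a finite-state erasure channel.
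Kumar, Chamberland and Pfister obtained a large deviation principle for this first-passage time under automatic repeat request (ARQ), assuming that the channel observed at departures is irreducible.
Classical refinements supply the prefactor when the number of attempts per segment stays in a compact part of its range.
Here, the probability of finishing at attempt $n$ is determined over the entire support, without that assumption, and for hybrid ARQ of any depth as well.
A saddlepoint formula is shown to have relative error $O(1/d)$, where $d$ is the distance to the edge of the support, and this order is exact.
A Stirling factor makes the formula asymptotically exact uniformly in $m$.
Finitely many correction terms bring the relative error below any power of $1/n$, again uniformly in $m$.
For systems with unbounded delay, a closed form for the delay-violation probability is obtained, with relative error $O(1/m)$ at every deadline beyond the mean.
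Examples show that the classical formula can be wrong by an unbounded factor in either direction.
\end{abstract}

\section{Introduction}
\label{section:Introduction}

Wireless links carry a growing amount of traffic that loses its value after a deadline.
To dimension such a link, one needs the probability that a transfer finishes late, and one needs it with good relative accuracy even when it is very small.
Channel memory makes this difficult, because decoding failures come in bursts.
Kumar, Chamberland and Pfister~\cite{KCP} captured the problem through the first-passage time $H_m$, the number of attempts required to deliver $m$ segments over a Markov erasure channel.
They expressed its generating function as a matrix power and established a large deviation principle for $H_m/m$.
That principle concerns plain automatic repeat request (ARQ), requires the channel observed at departures to be irreducible, and determines probabilities up to a factor $e^{o(m)}$.

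In this article, we determine $\Pr(H_m=n)$ up to a factor $1+O(n^{-A})$, for any prescribed $A$, simultaneously for all $m$.
No relation between the buffer size and the deadline is imposed.
The range includes typical behavior, large deviations, deadlines that are exponentially large in $m$, and completions within a few attempts of the fastest possible time.
We use only the standing assumption of~\cite{KCP} on the channel, and we cover hybrid ARQ of finite or unbounded depth.

Sharp large deviation estimates have a long history.
The formula of Bahadur and Rao~\cite{BR} was extended to Markov chains by Miller~\cite{Miller} and by Kontoyiannis and Meyn~\cite{KM}; see~\cite{DS} for inhomogeneous, uniformly elliptic chains.
Complete expansions follow from the theory of multivariate generating functions~\cite{PW}.
These results keep the exponential tilt fixed or in a compact set.
Moulos and Anantharam~\cite{MA} give a Chernoff bound whose prefactor is uniform in the threshold, under conditions on the positivity pattern of the chain.
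For independent summands, the saddlepoint method of Daniels~\cite{Daniels} is known to remain accurate near the ends of the range under suitable hypotheses~\cite{JensenBook,Gardy,FM}.
The closest Markovian results that we know are those of Jensen~\cite{JensenMB}, who studies the relative error of a saddlepoint approximation for two-state chains, and of Butler~\cite{Butler22,Butler25}, who develops residue and saddlepoint expansions for first-passage times.
We are not aware of an earlier estimate with vanishing relative error over the whole support for an arbitrary irreducible chain.

The obstacle is that the tilted chain degenerates near an edge of the support.
It may become almost periodic or almost reducible, so that its spectral gap closes.
Other eigenvalues then compete with the Perron root, and their contributions may cancel or exceed its contribution.
We therefore restrict the generating function to a lattice line parallel to the edge, and we retain the whole matrix power.
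The main technical step is a stability lemma for the entries of powers of a stochastic matrix, which needs no spectral gap.
Once it is available, classical inversion techniques apply.

The paper proceeds as follows.
Section~\ref{section:SystemModel} recalls the channel and the coding schemes.
Section~\ref{section:QueueingModel} gives a common description of these schemes and constructs the generating functions that we use.
The main theorems appear in Section~\ref{section:LDP}.
Delay violations and examples are treated in Section~\ref{section:Performance}, and Section~\ref{section:Conclusions} discusses the limitations of the results.
The longer proofs are in the appendices.

\section{System Model}
\label{section:SystemModel}

We adopt the setting of~\cite{KCP}.
A source holds $m$ segments of $K$ bits each and sends them in order.
An attempt occupies $N$ channel uses, where $1\le K\le N$, and its outcome is reported to the source at once.

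\subsection{Channel Abstraction}

The channel state is a Markov chain on a finite set, with transition matrix $\bB$.
In state $i$, the transmitted symbol is erased with probability $\varepsilon_i$.
Erasures are conditionally independent given the states.

\begin{assumption} \label{assumption:Channel}
The matrix $\bB$ is irreducible and aperiodic, and $\varepsilon_i<1$ for some $i$.
\end{assumption}

\subsection{Coding Schemes}
\label{subsection:Coding}

A binary code with $b$ uniformly random parity checks fails to correct $e$ erasures when the erased columns are linearly dependent.
This happens with probability
\begin{equation*}
P_{\mathrm f}(b,e)=1-\prod_{l=0}^{e-1}\left(1-2^{l-b}\right),
\end{equation*}
which is positive for $e\ge1$ and equal to one for $e>b$.
We consider three schemes.
\begin{itemize}
\item \emph{ARQ}: Every attempt uses a fresh code of length $N$ with $N-K$ checks.
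\item \emph{Hybrid ARQ of depth $a$}: A codeword of length $aN$ with $aN-K$ checks is sent $N$ symbols at a time, and unsent symbols count as erasures.
After $a$ failures, the procedure restarts with a fresh code.
This is the pessimistic system of~\cite{KCP}.
We also allow the optimistic system, in which attempt $a$ always counts as a success.
\item \emph{Hybrid ARQ of unbounded depth}: Every symbol is an independent, uniformly random linear combination of the $K$ bits.
An attempt succeeds if the combinations received so far for the current segment have rank $K$.
\end{itemize}

\section{Queueing Model}
\label{section:QueueingModel}

\subsection{Finite-State Service}

A \emph{service model} is a pair of nonnegative square matrices $(\bK,\bM)$ whose sum is stochastic, together with an initial distribution $\pi_0$.
An attempt begun in state $i$ fails and leads to state $j$ with probability $[\bK]_{ij}$.
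It succeeds and leads to $j$ with probability $[\bM]_{ij}$.
The model is \emph{irreducible} if $\bK+\bM$ is irreducible.

\begin{proposition} \label{proposition:Schemes}
Under Assumption~\ref{assumption:Channel}, every scheme of Section~\ref{subsection:Coding} is described by an irreducible service model.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{appendix:Schemes}.
\end{IEEEproof}

From now on, we fix an arbitrary irreducible service model.
Let $H_m$ be the index of the attempt that yields the $m$th success, and put
\begin{equation*}
p(m,n)=\Pr(H_m=n),\qquad 1\le m\le n.
\end{equation*}
By~\cite[Lemma~1, Theorem~2]{KCP}, we have $\mathrm E[z^{H_m}]=\pi_0\bG_T(z)^m\one$, where $\bG_T(z)=(\bI-\bK z)^{-1}\bM z$.
Set $\Lambda(\lambda)=\log\varrho(\bG_T(e^\lambda))$ for $\lambda<-\log\varrho(\bK)$ and $\Lambda(\lambda)=\infty$ otherwise, where $\varrho$ denotes the spectral radius.
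The result that we refine is~\cite[Theorem~3]{KCP}: under ARQ, if $\bG_T(1)$ is irreducible, then $H_m/m$ obeys a large deviation principle with rate function
\begin{equation*}
\Lambda^*(x)=\sup_{\lambda}\{\lambda x-\Lambda(\lambda)\}.
\end{equation*}

\subsection{Edges of the Support}

Draw a failure edge for every positive entry of $\bK$ and a success edge for every positive entry of $\bM$, with that entry as its weight.
Let $\alpha_0$ and $\alpha_1$ be the smallest and largest fractions of success edges on a cycle of this graph.
Removing cycles from a path shows that the number of successes in $n$ attempts always lies between $\alpha_0n-O(1)$ and $\alpha_1n+O(1)$.
If $\alpha_0=\alpha_1$, service is deterministic up to a bounded term and there are no large deviations to estimate.
We therefore suppose that $\alpha_0<\alpha_1$.

Choose $\alpha\in\{\alpha_0,\alpha_1\}$, let $q$ be its denominator, and define
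\begin{equation*}
\Delta(m,n)=\begin{cases} q(m-\alpha n) & \text{if } \alpha=\alpha_0,\\ q(\alpha n-m) & \text{if } \alpha=\alpha_1.\end{cases}
\end{equation*}
The integer $d=\Delta(m,n)$ measures the distance from $(m,n)$ to the chosen edge of the support.
Fix $0<\delta\le(\alpha_1-\alpha_0)/2$.
We call $\alpha$ \emph{admissible} for $(m,n)$ if
\begin{equation} \label{equation:Admissible}
d\le q(\alpha_1-\alpha_0-\delta)n .
\end{equation}
Whichever of $\alpha_0$ and $\alpha_1$ is closer to $m/n$ is admissible, so no pair is excluded.
In the common case where $\varrho(\bK)$ and $\varrho(\bM)$ are positive, we have $\alpha_0=0$ and $\alpha_1=1$, and the closer choice gives $d=\min\{m,n-m\}$.

\subsection{Hitting Time to an Empty Buffer}

We next arrange for the distance $d$ to accumulate monotonically along a path, using the vertex potentials familiar from shortest-path problems~\cite{Johnson}.
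Give cost $\Delta(1,1)$ to success edges and cost $\Delta(0,1)$ to failure edges.
Every cycle has nonnegative cost, so the least cost $h_j$ of a possibly empty path ending at $j$ is finite.
Define the \emph{level} of an edge from $i$ to $j$ as its cost plus $h_i-h_j$.
This is a nonnegative integer.
Each edge has \emph{duration} one.
Replace an edge of level $l\ge2$ by a chain of $l$ edges of level one.
The first of them inherits the weight and the duration, and the others have weight one and duration zero.

In the resulting graph, let $\bK_0$ be the weight matrix of the edges of level zero.
Let $\bM_0(\lambda)$ be that of the edges of level one, with each weight multiplied by $e^{\lambda\cdot\text{duration}}$.
The cycles of $\bK_0$ are the cycles with success fraction $\alpha$, so $\lambda_*=-\log\varrho(\bK_0)$ is finite.
For $\lambda<\lambda_*$, put
\begin{equation*}
\bG(\lambda)=(\bI-\bK_0e^\lambda)^{-1}\bM_0(\lambda),\qquad \phi(\lambda)=\log\varrho(\bG(\lambda)).
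\end{equation*}
Let $L$ be the least common multiple of the periods of the strongly connected components of $\bK_0$ that contain a cycle.
Then $\alpha L$ is an integer, because $\alpha$ times the length of any cycle of $\bK_0$ is an integer.
The \emph{slice} through $(m,n)$ is the generating function
\begin{equation*}
F(\lambda)=\sum_{l\in\mathbb Z}p(m+\alpha Ll,\,n+Ll)\,e^{\lambda(n+Ll)},
\end{equation*}
where $p$ vanishes outside its domain.
It depends on $(m,n)$ only through $d$ and the residue of $n$ modulo $L$.

\begin{lemma} \label{lemma:Slice}
For $\re\lambda<\lambda_*$, we have $F(\lambda)=\frac1L\sum_{r=0}^{L-1}e^{-2\pi\ii rn/L}\,W(\lambda+2\pi\ii r/L)$, where
\begin{equation} \label{equation:W}
W(\lambda)=e^\lambda\sum_{i,j}[\pi_0]_i\left[\bG(\lambda)^{d-\Delta(1,1)+h_i-h_j}(\bI-\bK_0e^\lambda)^{-1}\right]_{ij}[\bM\one]_j .
\end{equation}
The sum runs over the states of the service model, and terms with a negative exponent are omitted.
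\end{lemma}
\begin{IEEEproof}
The event $\{H_{m'}=n'\}$ consists of a path with $n'-1$ attempts and $m'-1$ successes, followed by a success.
If the path runs from $i$ to $j$, its total level is $\Delta(m',n')-\Delta(1,1)+h_i-h_j$.
Cutting it after each edge of level one shows that $W$ is the sum of $p(m',n')e^{\lambda n'}$ over all pairs with $\Delta(m',n')=d$.
The average over $r$ retains the terms with $n'\equiv n\pmod L$.
\end{IEEEproof}

Thus $F$ is a rational function of $e^\lambda$, and it can be evaluated with $O(\log(2+|d|))$ products of matrices of fixed size.
When $\alpha=0$, no construction is needed.
In that case $d=m$, $\bG(\lambda)=\bG_T(e^\lambda)$, $\phi=\Lambda$, and $F(\lambda)=\mathrm E[e^{\lambda H_m};\,H_m\equiv n \bmod L]$.

\section{Large Deviation Analysis}
\label{section:LDP}

Below, $c$ and $C$ are positive constants whose values may change from one occurrence to the next.
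They, and all implied constants, may depend on the service model and on parameters declared fixed, but not on $m$, $n$ or $\lambda$.
We write $s=\lambda_*-\lambda$.
Approaching the edge of the support corresponds to $s\downarrow0$.

\subsection{Stability of the Tilted Chain}

Call a function on $(0,\infty)$ \emph{regular} if it is positive and real analytic and, near zero, equals a convergent Puiseux series $\sum_{l\ge l_0}g_ls^{l/b}$, with $l_0\in\mathbb Z$ and $b\in\mathbb N$.
Sums, products and quotients of regular functions are regular.
If $g$ is regular and $s_0$ is fixed, there is $\zeta_0>0$ such that
\begin{equation} \label{equation:Regular}
cs^C\le g(s)\le Cs^{-C},\qquad \left|\frac{g(se^\zeta)}{g(s)}-1\right|\le\frac12
\end{equation}
for $0<s\le s_0$ and complex $|\zeta|\le\zeta_0$.
Entries of high powers of a stochastic matrix behave almost as well.

\begin{lemma} \label{lemma:Stability}
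Let $\bP(s)$, $s>0$, be an irreducible stochastic matrix, each entry of which is regular or identically zero.
Fix $s_0>0$ and $0<\eta<1$.
For all sufficiently large $T$ and all $0<s\le s_0$, every nonzero entry of $\bP(s)^T$ is at least $cs^C$, and
\begin{equation} \label{equation:Stability}
\left|\left[\bP(se^\zeta)^T\right]_{ij}\right|\le C\left[\bP(s)^T\right]_{ij},\qquad |\zeta|\le T^{-\eta}.
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{appendix:Stability}.
\end{IEEEproof}

No relation between $T$ and $s$ is required, so $T$ may be far smaller than the mixing time of $\bP(s)$.
We apply the lemma to the ratio $R(\lambda)=F(\lambda)e^{-d\phi(\lambda)}$.

\begin{proposition} \label{proposition:Slice}
The function $s\mapsto e^{\phi(\lambda_*-s)}$ is regular.
As $s\downarrow0$, it equals $c_0s^{-\gamma}(1+O(s^\beta))$ for some $c_0,\gamma>0$ and $0<\beta\le1$.
Fix $s_0>0$ and $0<\eta<1$.
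For all sufficiently large $d$, every nonzero slice satisfies the following for $0<s\le s_0$:
\begin{align}
cs^C\le R(\lambda)&\le Cs^{-C}, \label{equation:Size}\\
\left|\frac{R(\lambda+w)}{R(\lambda)}-1\right|&\le\frac12 && \text{for complex } |w|\le csd^{-\eta}, \label{equation:ZeroFree}\\
\frac{|F(\lambda+\ii t)|}{F(\lambda)}&\le2\left(1+\frac{t^2}{s^2}\right)^{-cd} && \text{for real } |t|\le\pi/L. \label{equation:Decay}
\end{align}
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{appendix:Slice}.
\end{IEEEproof}

\subsection{First-Passage Time over the Entire Support}

Suppose that the slice through $(m,n)$ has a pole.
Since its coefficients are nonnegative, its abscissa of convergence $\lambda_F$ is a pole, whose order we denote by $\nu$.
Put $\kappa=\log F$.
The \emph{saddlepoint} is the solution $\hat\lambda<\lambda_F$ of $\kappa'(\hat\lambda)=n$, which is unique when it exists.
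With $\sigma^2=\kappa''(\hat\lambda)$, the formula of Daniels~\cite{Daniels} for this slice reads
\begin{equation*}
\hat p(m,n)=\frac{L\,e^{\kappa(\hat\lambda)-n\hat\lambda}}{\sigma\sqrt{2\pi}} .
\end{equation*}
We also need the Stirling ratio $S(\nu)=\sqrt{2\pi\nu}\,(\nu/e)^\nu/\nu!$.

\begin{theorem} \label{theorem:Main}
For every irreducible service model with $\alpha_0<\alpha_1$, there exist $n_0$ and $C$ such that the following holds for all $n\ge n_0$, all $1\le m\le n$ and every admissible $\alpha$.
If the slice through $(m,n)$ has no pole, then $p(m,n)=0$.
Otherwise $p(m,n)>0$, the saddlepoint exists, and
\begin{equation} \label{equation:Main}
\left|\log\frac{p(m,n)}{\hat p(m,n)}\right|\le\frac{C}{1+|d|}.
\end{equation}
Moreover, $\nu=\gamma d+O(1)$ and
\begin{equation} \label{equation:Equivalence}
p(m,n)=S(\nu)\,\hat p(m,n)\,(1+o(1))\qquad\text{as } n\to\infty,\ \text{uniformly in } m.
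\end{equation}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appendix:Main}.
\end{IEEEproof}

The order of the error in \eqref{equation:Main} is exact for every model.
Indeed, repeating a cycle of positive cost produces nonzero slices with $d$ arbitrarily large.
Along each of them, $p/\hat p$ tends to $S(\nu)=1-1/(12\nu)+O(\nu^{-2})$.

Greater accuracy therefore requires correction terms.
Put $\rho_j=\kappa^{(j)}(\hat\lambda)/\sigma^j$.
For $J\ge1$, let $\mathcal P_J(z)$ be the sum of the coefficients of $x^0,\ldots,x^{2J-1}$ in the formal series $\exp\big(\sum_{j\ge3}x^{j-2}\rho_jz^j/j!\big)$.
The Edgeworth factors are
\begin{equation*}
E_J=\frac1{\sqrt{2\pi}}\int_{\mathbb R}e^{-y^2/2}\,\mathcal P_J(\ii y)\,dy .
\end{equation*}
For instance, $E_1=1$ and $E_2=1+\rho_4/8-5\rho_3^2/24$.
Very close to the edge, we use instead the first terms of a residue expansion, as is done for a fixed distribution in~\cite{Butler22}.
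Write $F(\lambda_F-w)=\sum_{j\ge0}b_jw^{j-\nu}$ near $w=0$.
With $\beta$ as in Proposition~\ref{proposition:Slice}, define
\begin{equation*}
\hat p_J(m,n)=\begin{cases}
E_J\,\hat p(m,n) & \text{if } d>n^{\beta/4},\\[1mm]
\displaystyle Le^{-n\lambda_F}\sum_{0\le j<\min\{J,\nu\}}b_j\frac{n^{\nu-1-j}}{(\nu-1-j)!} & \text{if } d\le n^{\beta/4}.
\end{cases}
\end{equation*}
Set $\hat p_J(m,n)=0$ when the slice has no pole.
The number of terms is bounded in terms of $J$, although $\nu$ is unbounded.

\begin{theorem} \label{theorem:AllOrders}
In the setting of Theorem~\ref{theorem:Main}, for every $A>0$ there is $J$ such that
\begin{equation*}
p(m,n)=\hat p_J(m,n)\left(1+O(n^{-A})\right)\qquad\text{as } n\to\infty,\ \text{uniformly in } 1\le m\le n.
\end{equation*}
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appendix:AllOrders}.
\end{IEEEproof}

Because the error is relative and $n\ge m$, we may sum over any set of deadlines.
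The logarithmic bounds of the large deviation principle are then replaced by an asymptotic equality.

\begin{corollary} \label{corollary:Sets}
With $A$ and $J$ as above, as $m\to\infty$ and uniformly over all sets $\Gamma\subseteq\mathbb R$,
\begin{equation*}
\Pr(H_m/m\in\Gamma)=\left(1+O(m^{-A})\right)\sum_{n\ge m:\ n/m\in\Gamma}\hat p_J(m,n).
\end{equation*}
\end{corollary}

\begin{remark}
The proofs of both theorems use only that $p$ is a nonnegative combination of path weights in a strongly connected graph with integer rewards on its edges.
They apply equally to the probability that an integer-valued additive functional of a finite irreducible chain equals $m$ after $n$ steps.
One takes $\alpha_0$ and $\alpha_1$ to be the extreme cycle means, and deletes the leading factor $e^\lambda$, the term $\Delta(1,1)$ and the factor $[\bM\one]_j$ from \eqref{equation:W}.
\end{remark}

\subsection{Relation to $\Lambda^*(\cdot)$}

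At a small cost in accuracy, the saddlepoint can be replaced by the tilt that defines the rate function.

\begin{proposition} \label{proposition:Rate}
Fix $\eta>0$.
Suppose that $\alpha$ is admissible, $d$ is sufficiently large and $p(m,n)>0$.
Then $d\phi'(\theta)=n$ has a unique solution $\theta$, we have $n^{-C}\le R(\theta)\le n^C$, and
\begin{equation} \label{equation:Rate}
p(m,n)=\frac{L\,R(\theta)}{\sqrt{2\pi d\phi''(\theta)}}\,e^{-m\Lambda^*(n/m)}\left(1+O(d^{-1+\eta})\right).
\end{equation}
If $\alpha=0$ and $\bK$ is primitive, then $p(m,n)=p_{\mathrm{cl}}(m,n)(1+O(1/m))$, where
\begin{equation} \label{equation:Classical}
p_{\mathrm{cl}}(m,n)=\frac{\pi_0\bPi(\theta)\one}{\sqrt{2\pi m\Lambda''(\theta)}}\,e^{-m\Lambda^*(n/m)}
\end{equation}
and $\bPi(\theta)$ is the spectral projection of $\bG_T(e^\theta)$ associated with its Perron root.
\end{proposition}
\begin{IEEEproof}
See Appendix~\ref{appendix:Rate}.
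\end{IEEEproof}

Expression \eqref{equation:Classical} is the classical local formula of Bahadur--Rao type.
The proposition shows that it remains valid for arbitrarily long deadlines when $\bK$ is primitive.
This covers ARQ with $N\ge2$ over a Gilbert--Elliott channel with positive transition probabilities and some $\varepsilon_i>0$.

\section{Performance Evaluation}
\label{section:Performance}

Corollary~\ref{corollary:Sets} gives the delay-violation probability of every model as a sum.
When delay is unbounded, that is, when $\varrho(\bK)>0$, a closed form is available.
Take $\alpha=0$ and write
\begin{equation*}
\Pr(H_m\ge n)=\sum_{r=0}^{L-1}Q(m,n+r),\qquad Q(m,n)=\sum_{l\ge0}p(m,n+Ll).
\end{equation*}
Define
\begin{equation*}
\mathcal M(u)=\frac1{\sqrt{2\pi}}\int_0^\infty e^{-ux-x^2/2}\,dx,\qquad \Psi(w)=\frac{L}{1-e^{-Lw}}-\frac1w,
\end{equation*}
with $\Psi(0)=L/2$.
The next expression is the lattice form of Esscher's approximation (see~\cite{JensenBook}).
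The content of the theorem is its uniformity in the deadline.

\begin{theorem} \label{theorem:Tail}
Suppose that $\varrho(\bK)>0$.
As $m\to\infty$, uniformly over all $n\ge\mathrm E[H_m]$ whose slice is nonzero,
\begin{equation*}
Q(m,n)=e^{\kappa(\hat\lambda)-n\hat\lambda}\left[\mathcal M(u)+\frac{\rho_3}6\left(\frac{u^2-1}{\sqrt{2\pi}}-u^3\mathcal M(u)\right)+\frac{\Psi(\hat\lambda)}{\sigma\sqrt{2\pi}}\right]\left(1+O\left(\frac1m\right)\right),
\end{equation*}
where $u=\hat\lambda\sigma$.
\end{theorem}
\begin{IEEEproof}
See Appendix~\ref{appendix:Tail}.
\end{IEEEproof}

Two examples show that \eqref{equation:Classical} cannot replace our formulas in general.
Both use ARQ with $N=K=1$ and satisfy Assumption~\ref{assumption:Channel}.
A bad state always erases, and a good state never does.
By \eqref{equation:Rate} with $\alpha=0$, the ratio $p/p_{\mathrm{cl}}$ is asymptotic to $LR(\theta)/(\pi_0\bPi(\theta)\one)$ as $m\to\infty$.

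\begin{example}
Let states $1$ and $2$ be bad and state $3$ be good.
From $1$ the channel moves to $2$.
From $2$ it moves to $1$ or $3$, and from $3$ it moves to $2$ or $3$, with equal probabilities.
Let $\pi_0$ be uniform on $\{2,3\}$.
Then $L=2$ and $\mathrm E[z^{H_m}]=((t+z)/2)^m$, where $t=z^2/(2-z^2)$.
Hence, at $z=e^\theta$,
\begin{equation*}
\frac{p}{p_{\mathrm{cl}}}\sim1+(-1)^n\left(\frac{t-z}{t+z}\right)^m .
\end{equation*}
Let $m\to\infty$ and $n/m^2\to\infty$, so that $z\to\sqrt2$ and $t\sim n/(2m)$.
The ratio tends to $2$ for even $n$.
For odd $n$, it is asymptotic to $4\sqrt2\,m^2/n$ and tends to zero.
\end{example}

\begin{example}
Let states $1$ and $2$ be bad and states $1'$ and $2'$ be good.
From $i$ the channel moves to $i$ or $i'$ with equal probabilities.
From $i'$ it moves to $i$ with probability $i/3$, and otherwise to the other good state.
Start in state $1$.
Here $L=1$, and $\bG_T(1)$ is irreducible, as required in~\cite{KCP}.
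With $t=z/(2-z)$,
\begin{equation*}
\mathrm E[z^{H_m}]=tz^m\begin{bmatrix}1&0\end{bmatrix}\begin{bmatrix}t/3&2/3\\1/3&2t/3\end{bmatrix}^{m-1}\one
=tz^m\left(a_1\xi_1^{m-1}+a_2\xi_2^{m-1}\right).
\end{equation*}
As $t\to\infty$, the eigenvalues are $\xi_1=\frac{2t}3(1+O(t^{-2}))$ and $\xi_2=\frac t3(1+O(t^{-2}))$, while $a_1\sim2/t$ and $a_2\to1$.
If $m\to\infty$ and $n\ge m^2$, then $t\sim n/m$ at $z=e^\theta$, and
\begin{equation*}
\frac p{p_{\mathrm{cl}}}\sim1+\frac n{m2^m}.
\end{equation*}
At long deadlines, the second eigenvalue supplies almost all of the probability.
\end{example}

\section{Conclusions}
\label{section:Conclusions}

The distribution of the first-passage time to an empty buffer can be approximated with relative error $O(n^{-A})$ over its entire support.
This holds for ARQ and for hybrid ARQ of any depth, with no condition on the chain observed at departures.
The approximation uses a fixed number of derivatives or Laurent coefficients of one explicit generating function.

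The constants depend on the model and are not explicit, because Lemma~\ref{lemma:Stability} is proved by a compactness argument.
In particular, we do not claim uniformity as the channel memory or the block length grows.
Effective constants, which would certify the approximation at a given buffer size, are a natural next goal.

\appendices

\section{Proof of Proposition~\ref{proposition:Schemes}}
\label{appendix:Schemes}

Every power of $\bB$ is irreducible.
Under ARQ, the state is the channel state and $\bK+\bM=\bB^N$.

For depth $a$, use states $(i,r,e)$.
Here $i$ is the channel state, $r<a$ is the number of attempts made with the current codeword, and $e$ is the number of erasures in these attempts.
Put $\varphi(r,e)=P_{\mathrm f}(aN-K,e+(a-r)N)$.
Then $\varphi(0,0)=1$, and $\varphi(r,e)>0$ for $r<a$.
The set of missing symbols shrinks with each attempt, so the failure events are nested.
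Given the past and $e'$ new erasures, the next attempt therefore fails with probability $\varphi(r+1,e+e')/\varphi(r,e)$.
A success, or the end of attempt $a$, resets $(r,e)$ to $(0,0)$.
This defines a service model for either variant, which we restrict to the states accessible from those of the form $(i,0,0)$.
Every state leads to one of this form within $a$ attempts.
Along any channel trajectory, the first $a-1$ attempts fail with positive probability.
Hence $(i,0,0)$ leads to $(j,0,0)$ whenever $[\bB^{aN}]_{ij}>0$, and the model is irreducible.

For unbounded depth, use states $(i,r)$, where $r<K$ is the current rank, and keep those accessible from rank zero.
A received symbol raises the rank with probability $1-2^{r-K}$, which lies strictly between zero and one.
Thus $(i,0)$ leads to $(j,0)$ whenever $[\bB^N]_{ij}>0$.
Since some $\varepsilon_i<1$, every state leads to a success, and so to rank zero.

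\section{Proof of Lemma~\ref{lemma:Stability}}
\label{appendix:Stability}

Let $k$ be the order of $\bP$, and put $\ell=k!$.
We use two published facts.
First, convergent Puiseux series form an algebraically closed field~\cite[Ch.~7]{Fischer}.
Second, by a theorem of Dmitriev and Dynkin~\cite{DD}, every eigenvalue $\xi$ of a stochastic matrix of order $k$ satisfies
\begin{equation} \label{equation:DD}
|\im\xi|\le k\,(1-\re\xi).
\end{equation}
Their sharp constant, for $k\ge2$, is $\cot(\pi/k)$.

We begin with the lower bound.
The support of $\bP(s)$ does not depend on $s$.
Choose $b$ such that $[\bP^b]_{i'j}>0$ whenever $i'$ and $j$ lie in the same cyclic class.
If $T\ge b$ and $[\bP^T]_{ij}>0$, then row $i$ of $\bP^{T-b}$ is a probability vector on the class of $j$.
So $[\bP^T]_{ij}$ is an average of nonzero entries of $\bP^b$, and these are regular.
This gives a constant $C_1$ such that
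\begin{equation} \label{equation:Lower}
[\bP(s)^T]_{ij}\ge cs^{C_1}\quad\text{whenever this entry is nonzero.}
\end{equation}
Zero entries vanish identically and need no further attention.

Suppose that \eqref{equation:Stability} fails.
Then there is a sequence of triples $(s,T,\zeta)$, with $T\to\infty$ and $|\zeta|\le T^{-\eta}$, along which $|[\bP(se^\zeta)^T]_{ij}|/[\bP(s)^T]_{ij}\to\infty$.
Write $w=se^\zeta$.
After passing to a subsequence, either $s\to s_*>0$, or $s\to0$ and $\log T/\log(1/s)\to\mu\in[0,\infty]$.
We reach a contradiction in each case.

\emph{Case 1: $s\to s_*>0$.}
By analytic continuation, $\bP(w)$ has unit row sums and the same cyclic structure as $\bP(s_*)$.
Thus the unimodular eigenvalues of $\bP(s_*)$ are also eigenvalues of $\bP(w)$.
For $w$ near $s_*$, they remain simple, and the other eigenvalues remain in a disc of radius less than one.
The powers of $\bP(w)$ are therefore uniformly bounded, and \eqref{equation:Lower} shows that the ratio is bounded.

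\emph{Case 2: $s\to0$ and $\mu=0$.}
Each nonzero entry of $\bP(w)$ has the form $c_{ij}w^{e_{ij}}(1+O(|w|^\epsilon))$ with $e_{ij}\ge0$.
Call the transition \emph{rare} if $e_{ij}>0$, and take $\epsilon>0$ no larger than any positive $e_{ij}$.
We have $Ts^{\epsilon/2}\to0$ and $\zeta\to0$.
Eventually, then, the weight at $w$ of a path with $r$ rare transitions is in modulus at most $2^{r+1}$ times its weight at $s$.
Under $\bP(s)$, the probability of at least $r$ rare transitions is at most $\binom Tr(Cs^\epsilon)^r\le s^{r\epsilon/2}$.
For fixed $r_0$, it follows that
\begin{equation*}
\left|[\bP(w)^T]_{ij}\right|\le2^{r_0+1}[\bP(s)^T]_{ij}+2\sum_{r>r_0}\left(2s^{\epsilon/2}\right)^r .
\end{equation*}
Taking $r_0>2C_1/\epsilon$ and using \eqref{equation:Lower}, we see that the ratio is bounded.

\emph{Case 3: $s\to0$ and $\mu>0$.}
The Jordan decomposition over the field of Puiseux series gives, for $t\ge k$,
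\begin{equation} \label{equation:Jordan}
[\bP(w)^t]_{ij}=\sum_l\sum_{b=0}^{k-1}A_{lb}(w)\,t^b\,\xi_l(w)^t ,
\end{equation}
where the $\xi_l$ are the distinct nonzero eigenvalues and the $A_{lb}$ are Puiseux series.
Each limit $\xi_l(0)$ is an eigenvalue of the stochastic matrix $\bP(0+)$.
So either $|\xi_l(0)|<1$, or $\xi_l=\omega_le^{-\psi_l}$ with $\omega_l^\ell=1$ and $\psi_l(0)=0$.
If $\psi_l\equiv0$, then $A_{lb}=0$ for $b\ge1$, because unimodular eigenvalues of $\bP(s)$ are simple.
Otherwise $\psi_l(w)\sim c_lw^{\beta_l}$ with $c_l\ne0$ and $\beta_l>0$.
Applying \eqref{equation:DD} to $\bP(s)^\ell$ gives $|\im c_l|\le k\re c_l$, so $\re c_l>0$.
Consequently, for some $\zeta_0>0$ and all small $s$,
\begin{equation} \label{equation:Sector}
\re\psi_l(se^{\zeta'})\ge cs^{\beta_l},\qquad|\zeta'|\le\zeta_0 .
\end{equation}

We make the following claim.
Let $t$ be a sequence of integers with $\log t/\log(1/s)\to\tau$, where $\tau$ is infinite or a positive irrational number.
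Then, for every entry,
\begin{equation} \label{equation:Claim}
\sup_{|\zeta'|\le\zeta_0}\left|[\bP(se^{\zeta'})^t]_{ij}\right|=O\left([\bP(s)^t]_{ij}\right).
\end{equation}

To prove it, we may assume that $t$ is constant modulo $\ell$ and that the entry is nonzero.
Put $w'=se^{\zeta'}$.
By \eqref{equation:Sector}, the terms of \eqref{equation:Jordan} with $|\xi_l(0)|<1$ or $\beta_l<\tau$ contain a factor of modulus at most $e^{-ct^c}$.
They are smaller than every power of $s$.
In the remaining terms, $\omega_l^t$ is constant and $t\psi_l(w')=O(s^c)$.
Expand $e^{-t\psi_l}$, and truncate both this expansion and the Puiseux series at sufficiently high fixed orders.
We obtain
\begin{equation*}
[\bP(w')^t]_{ij}=\sum_{a,b}c_{ab}\,(w')^a\,t^b+O(s^{C_1+1}),
\end{equation*}
a finite sum with constant coefficients, rational $a$ and integers $b\ge0$.
If $\tau=\infty$, only the terms with $\psi_l\equiv0$ remain, so only $b=0$ occurs.
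If $\tau$ is finite, the monomials have sizes $s^{a-b\tau+o(1)}$, and these exponents are distinct because $\tau$ is irrational.
By \eqref{equation:Lower}, the sum is not empty.
In both situations, a single monomial dominates all the others and, by \eqref{equation:Lower} again, the remainder.
Hence $[\bP(w')^t]_{ij}=c_{ab}(w')^at^b(1+o(1))$ uniformly in $\zeta'$, which proves \eqref{equation:Claim}.

If $\mu=\infty$, the claim with $t=T$ gives the contradiction.
Otherwise, choose an irrational $\tau\in((1-\eta)\mu,\mu)$ and put $D=\lceil Ts^\tau\rceil$.
Then $D=T^{1-\tau/\mu+o(1)}=o(T^\eta)$.
Split $T$ into $D$ blocks of length $\lfloor T/D\rfloor$ or $\lceil T/D\rceil$.
The claim applies to both lengths $t$, and the Schwarz lemma improves it to
\begin{equation*}
\left|[\bP(se^\zeta)^t]_{ij}\right|\le(1+C|\zeta|)\,[\bP(s)^t]_{ij}.
\end{equation*}
Multiplying the $D$ matrices bounds the original ratio by $(1+CT^{-\eta})^D$, which tends to one.
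This contradiction completes the proof.

\section{Proof of Proposition~\ref{proposition:Slice}}
\label{appendix:Slice}

For a function $f$ of $\lambda$, we write $f[w]=f(\lambda_*-w)$.

\emph{Step 1: Splitting by residues.}
Call a rational power series with nonnegative coefficients \emph{aperiodic} if it is a polynomial or has just one pole on its circle of convergence.
In the latter case, the pole is positive, and partial fractions show that all coefficients of large index are positive.
The radius of convergence of a sum or product of nonzero nonnegative series is the smaller of the two radii.
Hence aperiodic series are closed under sums and products.

By the choice of $L$, every component of $\bK_0^L$ that contains a cycle is primitive.
For a primitive matrix $\mathbf A$, the entries of $(\bI-z\mathbf A)^{-1}$ are aperiodic, by the Perron--Frobenius theorem.
Decomposing paths according to the components that they visit shows that the entries of $(\bI-z\bK_0^L)^{-1}$ are aperiodic as well.

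Given an entry $\sum_ta_te^{\lambda t}$ of $\bG$ or of $(\bI-\bK_0e^\lambda)^{-1}$, call the subseries with $t\equiv r\pmod L$ a \emph{part}, where $0\le r<L$.
By the preceding paragraph, a part is $e^{\lambda r}$ times an aperiodic series in $e^{L\lambda}$, with radius of convergence at least $e^{L\lambda_*}$.
By \eqref{equation:W}, the same is true of every slice.
Since there are finitely many parts, there is $\delta_1>0$ such that every part $f[w]$ is analytic on
\begin{equation} \label{equation:Strip}
\re w\ge-\delta_1,\qquad|\im w|\le\pi/L,
\end{equation}
except possibly at $w=0$.
There, a nonzero part has the form
\begin{equation} \label{equation:Part}
f[w]=w^{-\nu_f}e^{g(w)},
\end{equation}
where $\nu_f\ge0$ is an integer and $g$ is analytic and real on the real axis.
We call $f$ \emph{singular} if $\nu_f\ge1$.

\emph{Step 2: The tilted chain.}
Let $\mathcal V$ be the set of heads of edges of level one.
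It is nonempty because $\alpha_0<\alpha_1$.
The columns of $\bG$ outside $\mathcal V$ vanish.
The restriction $\bG_{\mathcal V}$ is irreducible, since each vertex of $\mathcal V$ can be reached from anywhere by a path whose last edge has level one.
Its Perron root $e^\phi$ is simple, and its entries are meromorphic at $s=0$.
Hence $e^{\phi[s]}$ is regular, and so are the entries $v_i[s]$ of the right Perron vector, normalized to have sum one.

Some closed path contains an edge of level one and visits a component of $\bK_0$ with spectral radius $\varrho(\bK_0)$.
Therefore some entry of $\bG_{\mathcal V}$ tends to infinity as $s\downarrow0$.
This entry lies on a cycle of $\bG_{\mathcal V}$, and all nonzero entries stay bounded away from zero.
Thus $\phi[s]\to\infty$, which gives the stated expansion with $\gamma>0$.

Let $\tilde\bG$ be the matrix on $\mathcal V\times\mathbb Z_L$ whose entry from $(i,r)$ to $(j,r')$ is the part of $[\bG]_{ij}$ with residue $r'-r$.
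Following the usual exponential tilting~\cite{Miller}, define
\begin{equation*}
[\bP(s)]_{(i,r),(j,r')}=\big[\tilde\bG[s]\big]_{(i,r),(j,r')}\,\frac{v_j[s]}{e^{\phi[s]}\,v_i[s]} .
\end{equation*}
This matrix is stochastic, and its nonzero entries are regular.
Every transition lies on a cycle, as one sees by closing it to a cycle in $\mathcal V$ and repeating that cycle $L$ times.
So $\bP$ is a direct sum of matrices to which Lemma~\ref{lemma:Stability} applies.

For large $d$, detach the first factor $\bG$ and the final resolvent in \eqref{equation:W}, and split by residues.
This gives
\begin{equation} \label{equation:Decomposition}
F=\sum f\cdot[\tilde\bG^T]_{xy},\qquad R[s]=\sum\tilde f(s)\,[\bP(s)^T]_{xy}.
\end{equation}
The sums have boundedly many terms, and in each of them $T=d+O(1)$.
Each $f$ is a positive multiple of $e^\lambda$ times two nonzero parts, and each $\tilde f$ is regular.
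Both range over finite families that do not depend on $d$.
Now \eqref{equation:Size} follows from \eqref{equation:Regular} and the lower bound of Lemma~\ref{lemma:Stability}.
All terms are nonnegative for real $s$, so \eqref{equation:Regular} and \eqref{equation:Stability} give $|R[se^\zeta]|\le CR[s]$ for $|\zeta|\le d^{-\eta}/2$.
The Schwarz lemma then yields \eqref{equation:ZeroFree}.

\emph{Step 3: One singular transition.}
We show that every singular part satisfies
\begin{equation} \label{equation:OneStep}
|f[s+\ii t]|\le f[s]\,(1+t^2/s^2)^{-c},\qquad0<s\le s_0,\quad|t|\le\pi/L .
\end{equation}
Suppose first that $s,|t|\le\epsilon$, with $\epsilon$ small.
By \eqref{equation:Part},
\begin{equation*}
\log\frac{|f[s+\ii t]|}{f[s]}=-\frac{\nu_f}2\log\left(1+\frac{t^2}{s^2}\right)+O(t^2).
\end{equation*}
Since $t^2\le2\epsilon^2\log(1+t^2/s^2)$ in this region, the bound follows.
Next, if $|t|\ge\epsilon$, the numerator is bounded and the ratio is $O(s)$.
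This suffices when $s$ is less than some $\epsilon'\in(0,\epsilon)$.
Finally, let $\epsilon'\le s\le s_0$.
The ratio is the modulus of the characteristic function of a lattice distribution with positive variance and maximal span $L$.
By compactness, it is at most $1-ct^2$.

\emph{Step 4: Singular transitions are frequent.}
Let $b=|\mathcal V|L$.
A path of $b$ transitions contains a cycle, and the factors $v_i$ cancel around a cycle.
Hence, under $\bP(s)$ and from any state, the probability of $b$ consecutive nonsingular transitions is $O(s^\gamma)$ as $s\downarrow0$.
It is also less than one for every $s$, because $\bG_{\mathcal V}$ is irreducible and has an entry with a singular part.
On $(0,s_0]$, it is therefore at most $\vartheta=(s/(1+s))^c$, which is bounded away from one.

Divide a path of length $T$ into $D=\lfloor T/b\rfloor$ blocks of length $b$ and a remainder.
For a small fixed $\epsilon$, the probability that fewer than $\epsilon D$ blocks contain a singular transition is at most
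\begin{equation*}
\binom D{\lfloor\epsilon D\rfloor}\vartheta^{(1-\epsilon)D}\le\vartheta^{D/2}.
\end{equation*}
By \eqref{equation:Regular} and \eqref{equation:Size}, such paths account for a fraction at most $Cs^{-C}\vartheta^{cd}$ of the sum \eqref{equation:Decomposition}.
For large $d$, this fraction is at most $(s/(1+s))^{cd}$.
On the other paths, apply \eqref{equation:OneStep} to the singular factors.
Bound every remaining factor by its value at $t=0$.
We get
\begin{equation*}
\frac{|F(\lambda+\ii t)|}{F(\lambda)}\le\left(1+\frac{t^2}{s^2}\right)^{-cd}+\left(1+\frac1s\right)^{-cd}.
\end{equation*}
Since $1+t^2/s^2\le(1+\pi/s)^2\le(1+1/s)^{2\pi}$, this proves \eqref{equation:Decay}.

\section{Proof of Theorem~\ref{theorem:Main}}
\label{appendix:Main}

Fix $J\ge1$ and $0<\eta\le1/(2J+2)$.
We first treat a nonzero slice with $d\ge d_0$, where $d_0$ is a large constant.

\emph{Step 1: Cumulants.}
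For any fixed $s_0$, Cauchy's estimates applied to \eqref{equation:Regular} and \eqref{equation:ZeroFree} give
\begin{equation} \label{equation:Cumulants}
\kappa^{(j)}(\lambda+w)=d\phi^{(j)}(\lambda+w)+O(d^{j\eta}s^{-j})=O(ds^{-j})
\end{equation}
for $1\le j\le2J+2$, $0<s\le s_0$ and $|w|\le csd^{-\eta}$.
A distribution with variance $\kappa''(\lambda)$ has a characteristic function of modulus at least $1-\kappa''(\lambda)t^2/2$.
By \eqref{equation:Decay}, this modulus is at most $1/2$ when $t$ is a large constant times $s/\sqrt d$.
Together with \eqref{equation:Cumulants}, this gives
\begin{equation} \label{equation:Variance}
cds^{-2}\le\kappa''(\lambda)\le Cds^{-2}.
\end{equation}

\emph{Step 2: The saddlepoint.}
By \eqref{equation:Size} and the expansion of $e^\phi$, the slice has a pole at $\lambda_*$ of order $\nu=\gamma d+O(1)$.
Thus $\lambda_F=\lambda_*$, and $\kappa'(\lambda)\to\infty$ as $\lambda\uparrow\lambda_*$.

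Put $t_0=1/(q(\alpha_1-\alpha_0))$.
A cycle whose success fraction is the other extreme has duration $t_0$ per unit of level.
Hence $\phi(\lambda)\ge t_0\lambda-C$ for all $\lambda<\lambda_*$.
By \eqref{equation:Admissible}, there is a constant $\delta_2>0$ with $n/d\ge t_0+2\delta_2$.
If $\phi'$ exceeded $t_0+\delta_2$ everywhere, the lower bound on $\phi$ would fail as $\lambda\to-\infty$.
So $\phi'(\lambda_1)\le t_0+\delta_2$ for some fixed $\lambda_1$.
Take $s_0>\lambda_*-\lambda_1$.
Then \eqref{equation:Cumulants} gives $\kappa'(\lambda_1)<n$, and the saddlepoint exists in $(\lambda_1,\lambda_*)$.

\emph{Step 3: Inversion.}
Let $s=\lambda_*-\hat\lambda$ and
\begin{equation*}
\chi(z)=e^{-nz/\sigma}\,F(\hat\lambda+z/\sigma)/F(\hat\lambda).
\end{equation*}
We consider $z=x+\ii y$ with $x\in\{0,2\}$; the second value is needed in Appendix~\ref{appendix:Tail}.
By \eqref{equation:Variance}, $\sigma$ is of order $\sqrt d/s$, and in particular $\sigma\ge c\sqrt d$.
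For $|y|\le d^{1/7}$, we have $|z|/\sigma=O(sd^{-5/14})$, so \eqref{equation:Cumulants} applies and
\begin{equation*}
\log\chi(z)=\frac{z^2}2+\sum_{j=3}^{2J+1}\rho_j\frac{z^j}{j!}+O\left(d^{-J}|z|^{2J+2}\right),\qquad\rho_j=O(d^{1-j/2}).
\end{equation*}
All terms after the first are $o(1)$ in this range.
Exponentiating gives $\chi(z)=e^{z^2/2}\big(\mathcal P_J(z)+O(d^{-J}(1+|z|)^C)\big)$.
For $d^{1/7}\le|y|\le\pi\sigma/L$, estimate \eqref{equation:Decay} at $\hat\lambda+x/\sigma$ gives $|\chi(z)|\le C(1+cy^2/d)^{-cd}$.
The integral of this bound over that range is $O(\exp(-cd^{2/7}))$.
Therefore
\begin{equation} \label{equation:Integrated}
\int_{|y|\le\pi\sigma/L}\left|\chi(z)-e^{z^2/2}\mathcal P_J(z)\right|dy=O(d^{-J}).
\end{equation}
Fourier inversion on the lattice $n+L\mathbb Z$ now yields
\begin{equation} \label{equation:Edgeworth}
p(m,n)=\frac{\hat p(m,n)}{\sqrt{2\pi}}\int_{|y|\le\pi\sigma/L}\chi(\ii y)\,dy=\hat p(m,n)\left(E_J+O(d^{-J})\right).
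\end{equation}
With $J=1$, this proves positivity and \eqref{equation:Main} for $d\ge d_0$.

\emph{Step 4: Bounded distance.}
By \eqref{equation:W}, only finitely many nonzero slices have $d<d_0$.
Those without a pole are finite sums, so $p(m,n)=0$ on them once $n\ge n_0$.
For each of the others, aperiodicity (Step~1 of Appendix~\ref{appendix:Slice}) and partial fractions give
\begin{equation} \label{equation:FixedSlice}
p(m,n)\,e^{n\lambda_F}=L\sum_{j<\nu}b_j\frac{n^{\nu-1-j}}{(\nu-1-j)!}+O(e^{-cn}),\qquad b_0>0 .
\end{equation}
Also, $\kappa'(\lambda_F-w)=\nu/w+O(1)$ and $\kappa''(\lambda_F-w)=\nu/w^2+O(1)$ as $w\downarrow0$.
For large $n$, the saddlepoint thus exists and satisfies $\lambda_F-\hat\lambda=\nu/n+O(n^{-2})$.
Substitution gives
\begin{equation*}
\hat p(m,n)\,e^{n\lambda_F}\sim\frac{Lb_0\,n^{\nu-1}\,\nu^{1-\nu}e^\nu}{\sqrt{2\pi\nu}},
\end{equation*}
so $p/\hat p\to S(\nu)$.
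This completes the proof of \eqref{equation:Main}.

The last computation applies to any fixed slice.
For each large $D$, it proves \eqref{equation:Equivalence} uniformly over $d<D$.
For $d\ge D$, both $p/\hat p$ and $S(\nu)$ are $1+O(1/D)$.
Letting first $n$ and then $D$ tend to infinity proves \eqref{equation:Equivalence}.

\section{Proof of Theorem~\ref{theorem:AllOrders}}
\label{appendix:AllOrders}

If $d>n^{\beta/4}$, use \eqref{equation:Edgeworth} with $J\ge4A/\beta$, noting that $E_J=1+O(1/d)$.
If $d$ is bounded, use \eqref{equation:FixedSlice} with $J\ge A$.
It remains to treat $d_0\le d\le n^{\beta/4}$.
Here we invoke Appendix~\ref{appendix:Main} only at its first order, so $d_0$ and the constants below do not depend on $J$.

Put $r=n^{-1/4}$, so that $dr\le dr^\beta\le1$.
By \eqref{equation:Size}, the expansion of $e^\phi$ and the relation $\nu=\gamma d+O(1)$,
\begin{equation} \label{equation:Polar}
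cs^C\le\frac{F[s]}{c_0^d\,s^{-\nu}}\le Cs^{-C},\qquad0<s\le r .
\end{equation}
Write $V=c_0^d\,n^{\nu-1}/(\nu-1)!$.
Since $\nu=O(n^{1/4})$, we have $V\ge c_0^d$.

We first bound $p$ from below.
At the saddlepoint, \eqref{equation:Cumulants} gives $n\le Cd/s$, so $s\le r$ for large $n$.
Since $\phi'(\lambda_*-s)\sim\gamma/s$, it also gives $n\ge cd/s$, so $s\ge c/n$.
Using \eqref{equation:Main}, \eqref{equation:Variance}, \eqref{equation:Polar} and the inequality $e^{sn}\ge(sn)^\nu/\nu!$, we obtain
\begin{equation} \label{equation:LowerP}
p(m,n)\,e^{n\lambda_*}\ge n^{-C}c_0^d\,s^{-\nu}e^{sn}\ge n^{-C}V .
\end{equation}

Next, Fourier inversion expresses $p(m,n)e^{n\lambda_*}$ as $\frac L{2\pi\ii}\int F[w]e^{nw}\,dw$ over the segment $\re w=s$, $|\im w|\le\pi/L$.
Move this segment to $\re w=-\delta_1$ within the region \eqref{equation:Strip}.
The horizontal pieces cancel by periodicity, and $|F|\le C^d$ on the new segment by \eqref{equation:Decomposition}.
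Hence
\begin{equation*}
p(m,n)\,e^{n\lambda_*}=L\sum_{j<\nu}b_j\frac{n^{\nu-1-j}}{(\nu-1-j)!}+O(C^de^{-\delta_1n}).
\end{equation*}
The remainder is $O(e^{-cn}V)$.

On the circle $|w|=r$, every part satisfies $|f[w]|\le(1+Cr)f[r]$, by \eqref{equation:Part}.
Since $dr\le1$, it follows from \eqref{equation:Decomposition} that $|F[w]|\le CF[r]$ there.
Cauchy's estimate and \eqref{equation:Polar} give $|b_j|\le n^Cc_0^d\,r^{-j}$.
The $j$th term of the sum is therefore at most
\begin{equation*}
n^C\left(\frac\nu{rn}\right)^jV\le n^C\left(Cn^{-1/2}\right)^jV
\end{equation*}
in modulus.
By \eqref{equation:LowerP}, dropping the terms with $j\ge J$ causes a relative error $O(n^{C-J/2})$, where the exponent $C$ does not depend on $J$.
A sufficiently large $J$ proves the theorem.

\section{Proof of Proposition~\ref{proposition:Rate}}
\label{appendix:Rate}

We may take $\eta$ small.
Comparing \eqref{equation:Cumulants} with \eqref{equation:Variance} shows that $\phi''$ is positive and of order $s^{-2}$ on $(0,s_0]$, for every $s_0$.
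As in Step~2 of Appendix~\ref{appendix:Main}, the solution $\theta$ exists in $(\lambda_1,\lambda_*)$, and it is unique.
Put $s=\lambda_*-\theta$.
Since $\phi'\sim\gamma/s$ near the pole, we have $s\ge c/n$, and \eqref{equation:Size} gives the bounds on $R(\theta)$.

By \eqref{equation:Cumulants}, $\kappa'(\theta)-n=O(d^\eta/s)$.
So $\hat\lambda-\theta=O(sd^{\eta-1})$ by \eqref{equation:Variance}, and Taylor's formula gives
\begin{equation*}
\kappa(\hat\lambda)-n\hat\lambda=\kappa(\theta)-n\theta+O(d^{2\eta-1}),\qquad\sigma^2=d\phi''(\theta)\left(1+O(d^{2\eta-1})\right).
\end{equation*}
After halving $\eta$, we obtain \eqref{equation:Rate} from Theorem~\ref{theorem:Main}, provided that
\begin{equation} \label{equation:Legendre}
n\theta-d\phi(\theta)=m\Lambda^*(n/m).
\end{equation}

To verify this identity, multiply the weight of each path with $m'$ successes and $n'$ attempts by $e^{xm'+yn'}$.
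Let $\mathcal D$ be the set of $(x,y)$ for which the sum over all paths converges.
Grouping paths by their number of successes shows that $\mathcal D=\{x<-\Lambda(y)\}$.
Now write the same linear form as $x'\Delta(m',n')+\lambda n'$.
The level of a path differs from its cost by a bounded amount.
Grouping paths by level therefore shows that $\mathcal D=\{\lambda<\lambda_*,\ x'<-\phi(\lambda)\}$.
Both sides of \eqref{equation:Legendre} are thus equal to $\sup_{\mathcal D}(xm+yn)$.

Finally, let $\alpha=0$ and let $\bK$ be primitive, so that $L=1$.
For $s>0$, every column of $\bG[s]$ is positive or zero.
The matrix $s\bG[s]$ extends analytically to $s=0$.
Its value there is a positive multiple of $\mathbf x\mathbf y^{\mathsf T}\bM$, where $\mathbf x$ and $\mathbf y$ are the positive Perron vectors of $\bK$, so it has the same column structure.
On all of $[0,s_0]$, the Perron root of $s\bG[s]$ is therefore simple and strictly dominant, and $\pi_0\bPi\one>0$.
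By compactness, $R=\pi_0\bPi\one+O(e^{-cm})$ on a complex neighborhood of this interval.
Then \eqref{equation:ZeroFree} and \eqref{equation:Cumulants} hold with $\eta=0$, and the argument above gives relative error $O(1/m)$.

\section{Proof of Theorem~\ref{theorem:Tail}}
\label{appendix:Tail}

Here $d=m$.
Since $\bK+\bM$ is irreducible and $\bM\ne\mathbf 0$, we have $\varrho(\bK)<1$ and $\lambda_*>0$.
Use Steps~1 and~3 of Appendix~\ref{appendix:Main} with $J=1$, $\eta=1/4$ and $s_0=\lambda_*+1$.
Every nonzero slice has $\kappa'(0)=m\Lambda'(0)+O(m^{1/4})$, and $\mathrm E[H_m]$ is a weighted average of these numbers.
Hence $n\ge\kappa'(0)-Cm^{1/4}$.
By \eqref{equation:Variance}, the saddlepoint exists, $\hat\lambda\ge-Cm^{-3/4}$, and $u\ge-1$ for large $m$.

Put $z=2+\ii y$ and $w=\hat\lambda+z/\sigma$, so that $\re w>0$.
Summing the inversion formula over $n,n+L,\ldots$ gives
\begin{equation*}
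Q(m,n)=\frac{e^{\kappa(\hat\lambda)-n\hat\lambda}}{2\pi}\int_{|y|\le\pi\sigma/L}\chi(z)\left(\frac1{u+z}+\frac{\Psi(w)}\sigma\right)dy .
\end{equation*}
The function $\Psi$ and its first two derivatives are bounded on the rectangle $-1\le\re w\le\lambda_*$, $|\im w|\le\pi/L$.
Since $1+|u|\le C\sigma$, the factor in parentheses is $O(1/(1+|u|))$.
By \eqref{equation:Integrated}, replacing $\chi(z)$ with $e^{z^2/2}(1+\rho_3z^3/6)$ changes the integral by $O(1/(m(1+|u|)))$.

Next, write $\Psi(w)=\Psi(\hat\lambda)+\Psi'(\hat\lambda)z/\sigma+O(|z|^2/\sigma^2)$ and extend the resulting Gaussian integrals to the whole line.
Odd powers of $z$ integrate to zero against $e^{z^2/2}$, and both $\rho_3$ and $1/\sigma$ are $O(m^{-1/2})$.
After division by $2\pi$, the term containing $\Psi$ thus contributes $\Psi(\hat\lambda)/(\sigma\sqrt{2\pi})+O(1/(m\sigma))$.
For the other term, the identities $1/(u+z)=\int_0^\infty e^{-(u+z)x}dx$ and $z^3/(u+z)=z^2-uz+u^2-u^3/(u+z)$ give
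\begin{equation*}
\frac1{2\pi}\int_{\mathbb R}\frac{e^{z^2/2}}{u+z}\,dy=\mathcal M(u),\qquad
\frac1{2\pi}\int_{\mathbb R}\frac{z^3e^{z^2/2}}{u+z}\,dy=\frac{u^2-1}{\sqrt{2\pi}}-u^3\mathcal M(u).
\end{equation*}

We have obtained the bracket in the theorem with an additive error $O(1/(m(1+|u|)))$.
Its first term is at least $c/(1+|u|)$.
Its second term is $O(m^{-1/2}/(1+|u|))$, by the integral representation above, and its third term is positive.
The relative error is therefore $O(1/m)$.

\begin{thebibliography}{99}

\bibitem{KCP}
S.~Kumar, J.-F. Chamberland, and H.~D. Pfister, ``First-passage time and large-deviation analysis for erasure channels with memory,'' \emph{IEEE Trans. Inf. Theory}, vol.~59, no.~9, pp.~5547--5565, 2013, arXiv:1208.3235.

\bibitem{BR}
R.~R. Bahadur and R.~Ranga Rao, ``On deviations of the sample mean,'' \emph{Ann. Math. Statist.}, vol.~31, pp.~1015--1027, 1960.

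\bibitem{Miller}
H.~D. Miller, ``A convexity property in the theory of random variables defined on a finite Markov chain,'' \emph{Ann. Math. Statist.}, vol.~32, pp.~1260--1270, 1961.

\bibitem{KM}
I.~Kontoyiannis and S.~P. Meyn, ``Spectral theory and limit theorems for geometrically ergodic Markov processes,'' \emph{Ann. Appl. Probab.}, vol.~13, pp.~304--362, 2003.

\bibitem{DS}
D.~Dolgopyat and O.~Sarig, ``Local limit theorems for inhomogeneous Markov chains,'' arXiv:2109.05560.

\bibitem{PW}
R.~Pemantle and M.~C. Wilson, ``Asymptotics of multivariate sequences I: Smooth points of the singular variety,'' \emph{J. Combin. Theory Ser. A}, vol.~97, pp.~129--161, 2002.

\bibitem{MA}
V.~Moulos and V.~Anantharam, ``Optimal Chernoff and Hoeffding bounds for finite state Markov chains,'' arXiv:1907.04467.

\bibitem{Daniels}
H.~E. Daniels, ``Saddlepoint approximations in statistics,'' \emph{Ann. Math. Statist.}, vol.~25, pp.~631--650, 1954.

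\bibitem{JensenBook}
J.~L. Jensen, \emph{Saddlepoint Approximations}. Oxford University Press, 1995.

\bibitem{Gardy}
D.~Gardy, ``Some results on the asymptotic behaviour of coefficients of large powers of functions,'' \emph{Discrete Math.}, vol.~139, pp.~189--217, 1995.

\bibitem{FM}
J.~L. Fern\'andez and V.~J. Maci\'a, ``Large powers asymptotics, Khinchin families and Lagrangian distributions,'' arXiv:2201.11746.

\bibitem{JensenMB}
J.~L. Jensen, ``On a saddlepoint approximation to the Markov binomial distribution,'' \emph{Braz. J. Probab. Stat.}, vol.~27, no.~2, pp.~150--161, 2013.

\bibitem{Butler22}
R.~W. Butler, ``Exponential and gamma form for tail expansions of first-passage distributions in semi-Markov processes,'' \emph{Adv. Appl. Probab.}, vol.~54, 2022.

\bibitem{Butler25}
R.~W. Butler, ``Distribution theory for dependent renewal--reward processes and their first-passage times using saddlepoint and residue expansions,'' \emph{J. Appl. Probab.}, vol.~62, 2025.

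\bibitem{Johnson}
D.~B. Johnson, ``Efficient algorithms for shortest paths in sparse networks,'' \emph{J. ACM}, vol.~24, pp.~1--13, 1977.

\bibitem{Fischer}
G.~Fischer, \emph{Plane Algebraic Curves}. American Mathematical Society, 2001.

\bibitem{DD}
N.~Dmitriev and E.~Dynkin, ``On characteristic roots of stochastic matrices,'' \emph{Izv. Akad. Nauk SSSR Ser. Mat.}, vol.~10, no.~2, pp.~167--184, 1946.

\end{thebibliography}

\end{document}
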